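# A short proof of the extremizer theorems for the $J$ functional and the $d_1$ metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachhuber, Benda, Christophel and Darvas determined the equality cases of the sharp comparison between $J$ and $d_1$, for convex functions and for geodesic rays on compact Kähler manifolds. We give short proofs of both theorems. The convex theorem follows from one change of variables. The Kähler theorem follows from the analogous scaling inequality for envelopes of continuous functions, which needs only Bedford–Taylor theory. The same argument gives $d_1(0,u)\ge \frac{2n^n}{(n+1)^{n+1}}J(u)$ for every potential of zero energy on every compact Kähler manifold. This is the inequality conjectured by Darvas, George and Smith, with no additive constant.

## 1. Introduction

Fix $n\ge1$ and put
$$
\lambda=\frac n{n+1},\qquad \kappa=\frac{n^n}{(n+1)^{n+1}}=\lambda^n(1-\lambda)=\frac{\lambda^{n+1}}n .
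$$
We write $f_\pm=\max(\pm f,0)$.

### The two theorems

Let $\Omega\subset\mathbb R^n$ be a bounded open convex set, with Lebesgue measure normalized so that $\Omega$ has mass one. Convex functions on $\Omega$ are extended to $\overline\Omega$ by lower semicontinuity. For $y\in\overline\Omega$, the gauge of $\Omega$ centred at $y$ is
$$
\rho_y(x)=\inf\{s>0: x\in y+s(\Omega-y)\},\qquad x\in\Omega .
$$

**Theorem A.** *Let $\phi\in L^1(\Omega)$ be convex with $\int_\Omega\phi=0$, and let $m=-\inf\phi$. Then*
$$
2\kappa m\le\int_\Omega|\phi|\le 2m .
$$
*The functions with $m=1$ that give equality on the left are exactly $\phi_y=\rho_y/\lambda-1$, for $y\in\overline\Omega$. The point $y$ is the unique minimum point of $\phi_y$.*

Now let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. All integrals over $X$ are divided by the volume of $\omega$. Write $\omega_u=\omega+i\partial\bar\partial u$. Let $\mathcal H$ be the space of smooth Kähler potentials and $\mathcal E^1$ the space of $\omega$-plurisubharmonic ($\omega$-psh) functions of finite energy. Put
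$$
I(u)=\frac1{n+1}\sum_{j=0}^n\int_X u\,\omega_u^j\wedge\omega^{n-j},\qquad J(u)=\int_Xu\,\omega^n-I(u).
$$
As in [BBCD, DL], let $\mathcal R^1$ be the set of psh geodesic rays $\{u_t\}_{t\ge0}$ in $\mathcal E^1$ with $u_0=0$ and $I(u_t)=0$. Set $J\{u\}=\lim_{t\to\infty}J(u_t)/t$.

An $\omega$-psh function $v$ is *plurisupported* [Mc] if the non-pluripolar measure $\nu_v=\langle\omega_v\wedge\omega^{n-1}\rangle$ vanishes, that is, if $\omega_v$ is carried by a pluripolar set. For any $\omega$-psh $v\le0$, let $r^v$ be the least geodesic ray from $0$ lying above
$$
\ell^v_t=\max(v+t,\,-t/n).
$$
Its construction is recalled in Section 5.

**Theorem B.** *Every $\{u_t\}\in\mathcal R^1$ satisfies*
$$
2\kappa J\{u\}\le d_1(0,u_1)\le 2J\{u\}.
$$
*A nonzero ray giving equality on the left exists if and only if a plurisupported $\omega$-psh function exists. More precisely, if $J\{u\}=1$, the following are equivalent:*

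- *(a) $d_1(0,u_1)=2\kappa$;*
- *(b) $u_t\ge -t/n$ for all $t\ge0$;*
- *(c) $u=r^v$ for some plurisupported $v\le0$.*

*Moreover, every plurisupported $v\le 0$ gives a ray $r^v\in\mathcal R^1$ with $J\{r^v\}=1$.*

### Previous work

The inequalities in Theorems A and B are due to Darvas, George and Smith [DGS]. The same constants appeared earlier, in the non-Archimedean setting, in [BHJ, Theorem 7.9]. The existence and classification of extremizers are the main results of Bachhuber, Benda, Christophel and Darvas [BBCD, Theorems 1.2, 1.4, 3.6, 4.7]. Condition (b) occurs in their proof as a consequence of (a). I know of no other proof of these results.

The proofs in [DGS, BBCD] estimate the positive and negative parts separately through a distribution function, optimize an auxiliary parameter, and then trace the equality case. For rays, the control of the distribution function rests on:

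- the Ross–Witt Nyström correspondence for finite energy rays [RWN, DX];
- the theory of model potentials and the Di Nezza–Trapani theorem on contact sets [DT];
- the monotonicity of non-pluripolar masses [WN];
- the log-concavity of non-pluripolar masses [DDL1].

### What is new

Our proofs use none of these four ingredients, and no initial tangent vectors. They replace them with one scaling inequality, Lemma 1. Since that lemma does not involve geodesics, it also gives the following.

**Theorem C.** *There is a constant $C=C(X,\omega)$ such that every $u\in\mathcal E^1$ with $I(u)=0$ satisfies*
$$
2\kappa J(u)\le d_1(0,u)\le 2J(u)+2C .
$$

The upper bound is known [DGS, Proposition 2.2]. The lower bound, up to an additive constant, was proved in [DGS] for torus-invariant potentials on toric manifolds and was conjectured there in general. For general manifolds, [DGS] records the coefficient $2^{-2n-6}$ in place of $2\kappa$. The sharp coefficient is listed as open in the 2026 survey [Da26, Section 3].

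That survey conjectures that $2\kappa$ is the optimal coefficient on each individual $(X,\omega)$. We obtain this whenever a plurisupported function exists (Corollary 5), which covers polarized and toric manifolds. On other manifolds we prove the inequality but do not prove its optimality.

## 2. Proof of Theorem A

Since $\phi$ has mean zero, $\int|\phi|=2\int\phi_-\le2m$. For the lower bound we may assume that $m=1$ and, after a translation, that $\phi$ attains its minimum at $0\in\overline\Omega$.

Put $f=\phi+1$. Then $f(0)=0$ and $\int_\Omega f=1$. By convexity, $\lambda\Omega\subset\Omega$ and $f(\lambda x)\le\lambda f(x)$. Hence
$$
\int_\Omega\phi_-\ \ge\ \int_{\lambda\Omega}(1-f)\ =\ \lambda^n\int_\Omega\bigl(1-f(\lambda x)\bigr)\,dx\ \ge\ \lambda^n(1-\lambda)=\kappa .
$$
This proves the inequality. Equality holds exactly when

1. $f\le1$ on $\lambda\Omega$ and $f\ge1$ almost everywhere on $\Omega\setminus\lambda\Omega$, and
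2. $f(\lambda x)=\lambda f(x)$ for all $x\in\Omega$.

The gauge $\rho=\rho_0$ is convex and is linear along rays from $0$. Also $\{\rho<s\}=s\Omega$ for $0<s\le1$, so $\int_\Omega\rho=\int_0^1(1-s^n)\,ds=\lambda$. Thus $f=\rho/\lambda$ has infimum $0$ and mean $1$, and it satisfies both conditions. So $\phi_0$ is an extremizer. Its only minimum point is $0$, because $\rho(x)\ge|x|/\operatorname{diam}\Omega$.

Conversely, suppose that $f$ satisfies both conditions. By the second, the convex function $s\mapsto f(sx)$ meets its chord over $[0,1]$ at an interior point, so it is linear. Hence $f/\rho$ is constant on each open ray from $0$ that meets $\Omega$. By the first condition and continuity, $f\le1$ on $\{\rho<\lambda\}$ and $f\ge1$ on the open set $\{\rho>\lambda\}$. So $f=1$ at the point of each such ray where $\rho=\lambda$. Therefore $f=\rho/\lambda$. ∎

The homothety centred at a minimum point is also used in [DGS], where it compares the volumes of all sublevel sets. Here it is applied once, inside the integral.

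## 3. Background

We use the following foundational facts; see [GZ] and [Da19]. Let $P(f)$ denote the largest $\omega$-psh function below $f$, and let $P(f,g)=P(\min(f,g))$.

**(F1) Integration by parts.** For bounded $\omega$-psh functions $u,w$, put $e_j=\int_X(u-w)\,\omega_u^j\wedge\omega_w^{n-j}$. Then
$$
I(u)-I(w)=\frac{e_0+\dots+e_n}{n+1},\qquad e_0\ge e_1\ge\dots\ge e_n .
$$
In particular, $I(u)-I(w)\le\int_X(u-w)\,\omega_w^n$. On $\mathcal E^1$, the functional $I$ is increasing and $I(u+c)=I(u)+c$ for constants $c$.

**(F2) Supremum and mean.** There is $C=C(X,\omega)\ge0$ such that $\sup_Xu\le\int_Xu\,\omega^n+C$ for all $\omega$-psh $u$. We fix this $C$.

**(F3) Bedford–Taylor theory** [BT1, BT2]. If $f$ is continuous, then $P(f)$ is bounded and $\omega_{P(f)}^n$ is carried by $\{P(f)=f\}$. For $\omega$-psh $v$, the measure $\nu_v$ charges no pluripolar set, and on $\{v>-T\}$ it equals $\omega_{\max(v,-T)}\wedge\omega^{n-1}$. These last two properties define $\nu_v$.

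**(F4) The metric** [Da15]. For $u,w\in\mathcal E^1$ we have $P(u,w)\in\mathcal E^1$, and the metric $d_1$ is given by
$$
d_1(u,w)=I(u)+I(w)-2I(P(u,w)).
$$
The functionals $I$ and $J$ are $d_1$-continuous. Monotone almost everywhere convergence within $\mathcal E^1$ implies $d_1$-convergence. Every element of $\mathcal E^1$ is a decreasing limit of elements of $\mathcal H$.

**(F5) Geodesics** [Da15]. A *subgeodesic* is a curve $w_t$ such that $(x,z)\mapsto w_{\operatorname{Re}z}(x)$ is psh with respect to the pullback of $\omega$. It is convex in $t$. Examples are the curves $w+ct$ with $w$ $\omega$-psh, and finite maxima of such curves.

The *geodesic* joining $u_0,u_T\in\mathcal E^1$ is the largest subgeodesic on $(0,T)$ with boundary values at most $u_0$ and $u_T$. Along it, $I(u_t)$ is affine and $d_1(u_0,u_t)$ is linear in $t$. A *geodesic ray* is a curve that is a geodesic on every $[0,T]$. Adding $ct$, or rescaling time, preserves geodesic rays.

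## 4. The scaling inequality and Theorem C

**Lemma 1.** *For every $u\in\mathcal H$,*
$$
I(u)-I(P(u,0))\ \ge\ \lambda^{n+1}\bigl(I(u)-I(P(u,-u/n))\bigr).
$$

*Proof.* For $b>0$ put
$$
q_b=P(u-bu_+),\qquad g(b)=I(u)-I(q_b).
$$
Then $q_1=P(u,0)$ and $q_{1/\lambda}=P(u,-u/n)$. So it suffices to show that $g(b)/b^{n+1}$ is nonincreasing. The function $g$ is Lipschitz, because $|q_s-q_b|\le|s-b|\sup u_+$.

Let $0<s<b$. By (F3), the measure $\omega_{q_b}^n$ is carried by the set where $q_b=u-bu_+$. On that set,
$$
q_s-q_b\le(b-s)u_+=\frac{b-s}b\,(u-q_b).
$$
Applying (F1) twice gives
$$
g(b)-g(s)\le\int_X(q_s-q_b)\,\omega_{q_b}^n\le\frac{b-s}b\int_X(u-q_b)\,\omega_{q_b}^n\le\frac{b-s}b\,(n+1)\,g(b).
$$
The last step uses $u\ge q_b$, which makes all the terms $e_j$ in $I(u)-I(q_b)$ nonnegative. Hence $bg'(b)\le(n+1)g(b)$ almost everywhere, as required. ∎

The estimate of the difference quotient is one half of the Berman–Boucksom formula for the derivative of $I\circ P$ [BB], in the form used in [LN]. Related extrapolating envelopes appear in [DDL2].

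**Proposition 2.** *Let $u\in\mathcal E^1$ with $I(u)=0$, and put $a=J(u)/n$. Then*
$$
d_1(0,u)\ge2\lambda^{n+1}a=2\kappa J(u), \tag{1}
$$
$$
d_1(0,u)\ge\lambda^{n+1}\bigl(a+d_1(0,u+a)-2C\bigr). \tag{2}
$$

*Proof.* By (F4), all terms are $d_1$-continuous and $\mathcal H\cap\{I=0\}$ is dense in $\mathcal E^1\cap\{I=0\}$. So we may assume $u\in\mathcal H$. Put $q=P(u,-u/n)$. Lemma 1 and (F4) give
$$
d_1(0,u)\ge-2\lambda^{n+1}I(q). \tag{3}
$$
Since $q\le-u/n$, we have $I(q)\le\int_Xq\,\omega^n\le-a$. This proves (1).

By (F2) we also have $q\le C-a$. Together with $q\le u$, this gives $q+a-C\le P(0,u+a)$. Therefore
$$
d_1(0,u+a)\le a-2\bigl(I(q)+a-C\bigr)=-2I(q)-a+2C .
$$
Inserting this in (3) proves (2). ∎

*Proof of Theorem C.* The lower bound is (1). For the upper bound we follow [DGS]. Since $I(u)=0$, we have $\sup u\ge0$, so $u-\sup u\le P(0,u)$. Hence $d_1(0,u)\le2\sup u\le2J(u)+2C$. ∎

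## 5. Proof of Theorem B

We need two simple lemmas. The first is well known (see [Da17, Theorem 1]). The second is a variant of a computation in [Da17, Section 2.3].

**Lemma 3.** *Let $\{u_t\}\in\mathcal R^1$ and $M=\sup u_1$. Then $\sup u_t=Mt$, the functions $u_t-Mt$ decrease in $t$, and $Mt-C\le J(u_t)\le Mt$. In particular, $J\{u\}=M$.*

*Proof.* Fix $T>0$ and put $m=\sup u_T/T$. For $0<t\le T$,
$$
u_T-m(T-t)\ \le\ u_t\ \le\ \frac tT\,u_T .
$$
The first inequality holds because its left side is a subgeodesic with boundary values at most $0$ and $u_T$. The second is convexity in $t$.

Taking suprema gives $\sup u_t=mt$ on $(0,T]$. As $T$ is arbitrary, $m=M$. The first inequality now says that $u_t-Mt$ decreases. The bounds on $J(u_t)=\int_Xu_t\,\omega^n$ follow from (F2). ∎

**Lemma 4.** *Let $v\le0$ be $\omega$-psh. If $v$ is plurisupported, then $I(\ell^v_t)$ is bounded for $t\ge0$. Otherwise, $I(\ell^v_t)\to+\infty$ as $t\to\infty$.*

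*Proof.* Put $T=t/\lambda$ and $h=(v+T)_+$, so that $\ell^v_t=h-t/n$. Let $e_j=\int_Xh\,\omega_h^j\wedge\omega^{n-j}$. By (F1),
$$
(n+1)I(\ell^v_t)=(e_0-T)+e_1+\dots+e_n,\qquad e_1\ge\dots\ge e_n\ge0 .
$$
The term $e_0-T=\int_X\max(v,-T)\,\omega^n$ lies between $\int_Xv\,\omega^n$ and $0$. Since $h$ vanishes outside $\{v>-T\}$, (F3) gives
$$
e_1=\int_X(v+T)_+\,d\nu_v .
$$
This is zero if $\nu_v=0$. Otherwise it tends to $+\infty$ by monotone convergence. ∎

**The ray $r^v$.** The following standard construction [Da17, Theorem 4.1] applies to every $\omega$-psh $v\le0$. Our normalization differs from that of [Da17] by rescaling time and adding $t$.

Let $w^T_t$, $0\le t\le T$, be the geodesic from $0$ to $\ell^v_T$. Since $\ell^v$ is a subgeodesic starting at $0$, (F5) gives $\ell^v_t\le w^T_t\le t$. For $T'>T$ we get $w^{T'}_T\ge\ell^v_T$, and so $w^{T'}\ge w^T$ on $[0,T]$. Let $r^v_t$ be the upper semicontinuous regularization of $\lim_{T\to\infty}w^T_t$. Bounded geodesics are the solutions of the homogeneous Monge–Ampère equation, which passes to increasing limits [BT1]. Hence $r^v$ is a geodesic ray, and
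$$
\ell^v_t\le r^v_t\le t,\qquad I(r^v_t)=\lim_{T\to\infty}\frac tT\,I(\ell^v_T). \tag{4}
$$
Any geodesic ray from $0$ above $\ell^v$ dominates every $w^T$, and hence dominates $r^v$.

*Proof of Theorem B.* Apply Theorem C to $u_t$, divide by $t$, and let $t\to\infty$. This gives the two inequalities. In particular, a nonzero ray has $J\{u\}>0$, so it can be rescaled in time to have $J\{u\}=1$.

If $v\le0$ is plurisupported, then (4) and Lemma 4 give $I(r^v_t)=0$. Thus $r^v\in\mathcal R^1$. Since $v+t\le r^v_t\le t$, we have $J\{r^v\}=1$.

The existence statement now follows from the equivalence of (a), (b) and (c), which we prove next. Assume $J\{u\}=1$. By Lemma 3,
$$
\sup u_t=t,\qquad t-C\le J(u_t)=\int_Xu_t\,\omega^n\le t. \tag{5}
$$
Put $h_t=u_t+t/n$. This is a geodesic ray from $0$ with $I(h_t)=t/n$. Condition (b) says that $h_t\ge0$.

**(a) ⇒ (b).** Apply (2) to $u_t$. The left side is $2\kappa t=2\lambda^{n+1}t/n$, and $a=t/n+O(1)$ by (5). Hence
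$$
d_1(0,h_t)\le t/n+O(1).
$$
Since $d_1(0,h_t)$ is linear in $t$, it follows that $d_1(0,h_t)\le t/n=I(h_t)$ for all $t$. By (F4), the function $p=P(0,h_t)\le0$ then satisfies $I(p)\ge0$. So $d_1(0,p)=-I(p)\le0$. Therefore $p=0$, and $h_t\ge0$.

**(b) ⇒ (a).** Consider the bounded $\omega$-psh function
$$
w=\frac{u_t-t}{n+1}=(1-\lambda)h_t-\frac tn .
$$
The first expression shows that $w\le0$, and the second that $w\le u_t$. So $w\le P(0,u_t)$. Since $h_t\ge0$ and $\omega_{(1-\lambda)h_t}\ge\lambda\omega$, the definition of $I$ gives
$$
I\bigl((1-\lambda)h_t\bigr)\ \ge\ \frac{1-\lambda}{n+1}\sum_{j=0}^n\lambda^j\int_Xh_t\,\omega^n\ =\ \frac{1-\lambda^{n+1}}{n+1}\int_Xh_t\,\omega^n .
$$
By (5), $\int_Xh_t\,\omega^n\ge(n+1)t/n-C$. Hence $I(w)\ge-\kappa t-C$, and
$$
t\,d_1(0,u_1)=-2I(P(0,u_t))\le-2I(w)\le2\kappa t+2C .
$$
Letting $t\to\infty$ gives $d_1(0,u_1)\le2\kappa$. The reverse inequality has already been proved.

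**(b) ⇒ (c).** By Lemma 3 and (5), the functions $u_t-t$ decrease to an $\omega$-psh function $v\le0$ with $\int_Xv\,\omega^n\ge-C$. Thus $u_t\ge v+t$, and (b) gives $u_t\ge\ell^v_t$. So $I(\ell^v_t)\le0$, and $v$ is plurisupported by Lemma 4. By minimality, $r^v_t\le u_t$. Hence $d_1(r^v_t,u_t)=I(u_t)-I(r^v_t)=0$.

**(c) ⇒ (b).** We have $r^v_t\ge\ell^v_t\ge-t/n$. ∎

## 6. Complements

Nothing in this section is used in the proofs above.

**Corollary 5.** *If a plurisupported $\omega$-psh function exists, there are no constants $c>2\kappa$ and $D$ such that $d_1(0,u)\ge cJ(u)-D$ on $\mathcal H\cap\{I=0\}$. This applies when $[\omega]$ is the class of an effective $\mathbb R$-divisor. It also applies to every toric Kähler manifold, even if only torus-invariant $u$ are allowed.*

*Proof.* Such an inequality would extend to $\mathcal E^1\cap\{I=0\}$ by (F4). Applied to $r^v_t$ as $t\to\infty$, it would contradict Theorem B. If $[\omega]$ is the class of an effective $\mathbb R$-divisor, take $\omega_v$ to be its current of integration.

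In the toric case, $\omega=i\partial\bar\partial\,\psi(\log|z_1|,\dots,\log|z_n|)$ on $(\mathbb C^*)^n$, with $\psi$ convex. Choose an affine function $\alpha\le\psi$ and put $v=(\alpha-\psi)(\log|z_1|,\dots,\log|z_n|)$. Since $v\le0$, it extends to an invariant $\omega$-psh function on $X$. The current $\omega_v$ is carried by the boundary divisor, so $v$ is plurisupported. By minimality, each $r^v_t$ is invariant. It is a decreasing limit of invariant elements of $\mathcal H$, obtained by averaging any decreasing approximation over the torus. So the same argument applies. ∎

**Comparison of notation.** In [BBCD] the extremal ray attached to $v\le0$ is written as a Legendre transform:
$$
R_t=\sup_{0\le s<1}\bigl(P[sv]+t\tau_s\bigr),\qquad \tau_s=s-\frac{1-s}n .
$$
Here $P[sv]$ is the regularized limit of $P(0,sv+K)$ as $K\to\infty$. Such a formula defines a geodesic ray from $0$ ([RWN], [Da17, Section 2.4]). It is the same ray as $r^v$, as in [Da17, Theorem 6.1].

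To see this, note that $P[sv]\ge sv$ gives $R\ge\ell^v$, and so $R\ge r^v$. Conversely, $sv+T\tau_s\le\ell^v_T$. Hence the subgeodesic $P(0,sv+K)+t\tau_s-Kt/T$ lies below $w^T_t\le r^v_t$ on $[0,T]$. Letting $T\to\infty$ and then $K\to\infty$ gives $R\le r^v$. So Theorem B gives exactly the classification of [BBCD, Theorem 4.7].
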